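\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{notat}[thm]{Notation}
\newtheorem{exs}[thm]{Examples}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Rank conditions on a symmetric matrix]{Normal and Cohen-Macaulay rank conditions on a symmetric matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the irreducible varieties obtained by bounding the ranks of the upper left submatrices of a symmetric matrix, in characteristic different from two. We determine which of them are normal, which are Cohen-Macaulay, and which are Gorenstein. In particular, we classify the normal and the Cohen-Macaulay orbit closures of the orthogonal group on the flag variety.
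\end{abstract}

\subjclass{14M12, 13C40, 14M15, 13A35}

\keywords{Minor, symmetric matrix, symmetric matrix Schubert variety, Frobenius splitting, normal variety, Cohen-Macaulay variety, Gorenstein variety.}

\maketitle

\section*{Introduction}

The first questions about a determinantal variety are whether it is normal and whether it is Cohen-Macaulay. For a generic matrix the answer is uniform: every irreducible variety defined by rank conditions on upper left submatrices has both properties \cite{fu92}. For a symmetric matrix, the Cohen-Macaulay property was established by Kutz for the minors of a fixed size \cite{ku74}, by Conca for cogenerated ideals in a ladder \cite{co94}, and by Gorla for minors of mixed size in a ladder \cite{go10}. Gorla also showed that these ideals are glicci. Beyond ladders the uniform answer breaks down. Pin found rank conditions on a symmetric matrix whose varieties are neither normal nor Cohen-Macaulay (\cite{pi01}, see also \cite{ki24}).

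In this paper we settle both questions for all irreducible varieties defined by upper left rank conditions on a symmetric matrix. These are the symmetric matrix Schubert varieties $X_w$. They are indexed by involutions $w$, and they are the local models for the orbit closures of the orthogonal group on the flag variety. Draw the $2$-cycles of $w$ as arcs, and chain two arcs into the same string if one starts immediately after the other ends. We prove that \emph{$X_w$ is normal if and only if every string consists of one arc}, and that \emph{$X_w$ is Cohen-Macaulay if and only if no arc crosses two arcs of the same string}. The normal ones have rational singularities in characteristic zero. We also determine when $X_w$ is Gorenstein.

To our knowledge, no such criteria were available. Brion proved that multiplicity-free orbit closures have rational singularities \cite{br01}, but orthogonal orbit closures are in general not multiplicity-free. The smooth ones were described by McGovern \cite{mc20}. The closest classification is that of L\H{o}rincz \cite{lo23}, who decided normality and the Cohen-Macaulay property for the orbit closures of a general linear group times an orthogonal group on a space of matrices. We work with reduced varieties, and we do not need the conjectures of \cite{ma24} on their equations.

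Section~1 contains the notation and the local study of $X_w$. In Proposition~\ref{bad} we exhibit the singularities which make our two conditions necessary, and in Proposition~\ref{codim1} we describe $X_w$ in codimension one.

In Section~2 we construct Frobenius splittings (Proposition~\ref{split}) and we use them to prove the criterion for normality (Theorem~\ref{normal}).

In Section~3 we study the canonical sheaf and prove the criterion for the Cohen-Macaulay property (Theorem~\ref{CM}). The Gorenstein varieties are listed in Theorem~\ref{gor}, and Corollary~\ref{flags} is the statement for the flag variety.

\section{Rank conditions on a symmetric matrix}

Throughout, $K$ is an algebraically closed field of characteristic different from $2$. Let $S$ be the space of symmetric $n\times n$ matrices, with coordinate ring $R=K[x_{ij}]$, $x_{ij}=x_{ji}$. We regard $A\in S$ as a bilinear form on $K^n$, and we set $V_i=\langle e_1,\ldots,e_i\rangle$. The group $B$ of invertible upper triangular matrices acts on $S$ by $A\mapsto b^\tr Ab$. For its diagonal torus $T$, the variable $x_{ij}$ has weight $\eps_i+\eps_j\in\ZZ^n$. Semi-invariant always means an eigenvector of $B$.

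Let $r_A(i,j)$ be the rank of the upper left $i\times j$ submatrix of $A$. For an involution $w$ of $\{1,\ldots,n\}$, let $A_w$ be its permutation matrix, and let
$$r_w(i,j)=r_{A_w}(i,j)=|\{a\leq i\mid w(a)\leq j\}|.$$
The cells $(a,w(a))$ are the {\bf rooks} of $w$.

\begin{defn}
The {\bf symmetric matrix Schubert variety} $X_w$ is the closure in $S$ of the $B$-orbit $O_w$ of $A_w$. We denote by $X_w^\circ$ the set of its invertible elements.
\end{defn}

The $O_w$ are all the $B$-orbits of invertible symmetric matrices, and
$$X_w=\{A\in S\mid r_A(i,j)\leq r_w(i,j)\mbox{ for all } i,j\},$$
see \cite{ri90}, \cite{ba12}, \cite{ma24}. We write $w\leq z$ if $X_z\subseteq X_w$. This is the Bruhat order.

\begin{defn}\label{arcs}
A {\bf block} of $w$ is an interval $\alpha=[a,w(a)]$ with $a\leq w(a)$. We write $o(\alpha)=a$ and $c(\alpha)=w(a)$. A block is either a {\bf fixed point} or an {\bf arc}. In the second case $o(\alpha)$ is an {\bf opener} and $c(\alpha)$ is a {\bf closer}.

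We order the blocks by $\alpha<\beta$ if $o(\alpha)<o(\beta)$ and $c(\alpha)<c(\beta)$. Two arcs $\alpha<\beta$ {\bf cross} if $o(\beta)<c(\alpha)$, and are {\bf separated} otherwise. A pair which involves a fixed point is never called separated.

A {\bf valley} is a pair of arcs $\alpha,\beta$ with $o(\beta)=c(\alpha)+1$. A {\bf string} is a maximal sequence of arcs in which each arc forms a valley with the next. We say that $w$ is {\bf tangled} if some arc crosses two different arcs of the same string, and {\bf untangled} otherwise.
\end{defn}

\begin{rmks}\label{conv}
\begin{enumerate}
\item Every irreducible $B$-stable closed set $X\subseteq S$ is the closure of the orbit of a symmetric partial permutation matrix. Match its zero rows, in increasing order, with $n+1,n+2,\ldots$ to obtain an involution $w$. Then $X_w$ is the product of $X$ and an affine space. So the $X_w$ account for all irreducible varieties defined by upper left rank conditions.
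\item Let $\widehat w$ be obtained by appending the fixed points $n+1,\ldots,2n$ to $w$. Then $X_{\widehat w}$ is the product of $X_w$ and an affine space, and $X^\circ_{\widehat w}\to X_w$ is smooth and surjective.
\item Suppose that $K$ has characteristic zero. Then $X_w$ has a flat model over some $\ZZ[1/N]$ with reduced geometric fibers, and these are the varieties $X_w$ in the respective characteristics. If they are Cohen-Macaulay in all large characteristics, then so is $X_w$. If they are strongly $F$-regular, then $X_w$ has rational singularities \cite{sm97}.
\end{enumerate}
\end{rmks}

\begin{exs}
\begin{enumerate}
\item A symmetric mixed ladder determinantal ideal whose ladder contains $(1,1)$ is prime \cite{go10} and $B$-stable, so it falls under Remark~\ref{conv}~(1). The ideals of the involutions which avoid the pattern $2143$ are of this kind, see \cite{ma26}. Such involutions have no valley.
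\item For $w=(12)(34)$, the variety $X_w$ is defined by $x_{11}$ and
$$x_{12}^2x_{33}-2x_{12}x_{13}x_{23}+x_{13}^2x_{22}.$$
It is Cohen-Macaulay and not normal. Here $w$ has a valley and is untangled.
\item The smallest tangled involution is $(13)(25)(46)$. Another is $(13)(27)(45)(68)$, where $[2,7]$ crosses the first and the last arc of a string of three.
\end{enumerate}
\end{exs}

\begin{notat}\label{delta}
For $w\leq z$ let $\delta=\delta_{w,z}=r_w-r_z$. This function is symmetric and nonnegative, and it vanishes on row $n$. For $i<i'$ and $j<j'$, let $\rho_w$ and $\rho_z$ be the numbers of rooks of $w$ and $z$ in $(i,i']\times(j,j']$. Then
\begin{equation}\label{box}
\delta(i,j)+\delta(i',j')-\delta(i,j')-\delta(i',j)=\rho_w-\rho_z.
\end{equation}
For blocks $\alpha<\beta$ of $w$ we set
$$Q(\alpha,\beta)=[o(\alpha),o(\beta))\times[c(\alpha),c(\beta)).$$
Let $w_{\alpha\beta}$ be obtained from $w$ by replacing $\alpha$ and $\beta$ with the arc $[o(\alpha),c(\beta)]$ and, if they cross, the arc $[o(\beta),c(\alpha)]$. Unused endpoints become fixed points. For $i\leq j$, the number $i-r_w(i,j)$ counts the arcs which contain $[i,j+1]$. Hence $r_w-r_{w_{\alpha\beta}}$ is the characteristic function of the union of $Q(\alpha,\beta)$ and its transpose. In particular, $w_{\alpha\beta}\leq z$ if and only if $\delta_{w,z}>0$ on $Q(\alpha,\beta)$.
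\end{notat}

\begin{lemma}\label{corner}
If $\delta_{w,z}(a,w(a))>0$, then there is an $a'>a$ with $w(a')>w(a)$ such that $\delta_{w,z}>0$ on $[a,a')\times[w(a),w(a'))$.
\end{lemma}

\begin{proof}
Choose a maximal rectangle $[a,i')\times[w(a),j')$ on which $\delta>0$. It contains a cell $(i,j)$ with $\delta(i,j')=\delta(i',j)=0$. By (\ref{box}) there is a rook $(a',w(a'))$ in $(i,i']\times(j,j']$.
\end{proof}

We now describe $X_w$ near a point $A_y$, $y\geq w$. Let
$$D(y)=\{(i,j)\mid j<y(i),\ i<y(j)\}.$$
Suppose that $(i,j)\in D(y)$ and $\delta_{w,y}(i,y(i)-1)=0$. Take the rows and columns of the rooks of $y$ in the upper left $i\times(y(i)-1)$ submatrix, together with row $i$ and column $j$. The corresponding minor vanishes on $X_w$, and its linear part at $A_y$ is $\pm x_{ij}$. Therefore
\begin{equation}\label{tangent}
x_{ij}\mbox{ vanishes on the tangent space of $X_w$ at $A_y$.}
\end{equation}
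On the other hand, the Lie algebra of $B$ moves $A_y$ in all the coordinate directions outside $D(y)$. Taking $w=y$, we see that these directions span the tangent space of $O_y$, and that the orbit map is separable. Counting the cells of $D(y)$ with $i\leq j$ gives
\begin{equation}\label{codim}
\codim X_y=\sum_{\alpha}(c(\alpha)-o(\alpha))-|\{\mbox{pairs of crossing arcs}\}|.
\end{equation}

Let $\Sigma_y$ be the affine space of the matrices which agree with $A_y$ outside $D(y)$. The map $B\times\Sigma_y\to S$ is smooth at $(1,A_y)$. So the germ $\Sigma_{w,y}$ of $X_w\cap\Sigma_y$ at $A_y$ is reduced, of pure dimension $\dim X_w-\dim X_y$, and \'etale locally $X_w$ is the product of $O_y$ and $\Sigma_{w,y}$. We call $\Sigma_{w,y}$ the {\bf slice}. It is stable under the stabilizer $T_y\subseteq T$ of $A_y$. This group is generated by its identity component $T_y^\circ$ and by the reflections $\tau_c:e_c\mapsto-e_c$, where $c$ is a fixed point of $y$.

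The next lemma is an analogue of the interval pattern embeddings of \cite{wo08} and \cite{wo18}.

\begin{lemma}\label{local}
Let $w\leq y$ agree outside a set $J$ which is stable under both, and let $w_J,y_J$ be their restrictions to $J$. If $\delta_{w,y}(i,w(i))=0$ for all $i\notin J$, then $\Sigma_{w,y}=\Sigma_{w_J,y_J}$.
\end{lemma}

\begin{proof}
For $i\notin J$ we have $\delta(i,y(i)-1)=\delta(i,y(i))=0$. By (\ref{tangent}), the cotangent space of $\Sigma_{w,y}$ is spanned by variables $x_{ij}$ with $i,j\in J$. Consider the subgroup of $T_y$ generated by the matrix with entries $1$ on $J$ and $-1$ elsewhere, and by the one-parameter subgroup with exponents $0$ on $J$ and $y(i)-i$ elsewhere. It is linearly reductive and acts trivially on the cotangent space, hence on $\Sigma_{w,y}$. It acts by a nontrivial character on every $x_{ij}$ with $(i,j)\in D(y)\setminus(J\times J)$, so these variables vanish on $\Sigma_{w,y}$. The matrices in the slice are thus direct sums of a matrix indexed by $J$ and of the part of $A_w$ outside $J$. Since ranks add, the conditions of $w$ become those of $w_J$.
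\end{proof}

\begin{prop}\label{bad}
If $w$ has a valley, then $X_w^\circ$ is not normal. If $w$ is tangled, then $X_w^\circ$ is not Cohen-Macaulay.
\end{prop}

\begin{proof}
Let $\alpha_0,\ldots,\alpha_s$, $s\geq1$, be consecutive arcs of a string, such that no arc crosses two of them, except possibly $\alpha_0$ and $\alpha_s$. Among the arcs which cross both $\alpha_0$ and $\alpha_s$, let $\mu_1<\cdots<\mu_l$ be the minimal ones for inclusion. If $w$ has a valley, we can take $s=1$. If $w$ is tangled, a shortest segment of a string whose two ends are crossed by one arc gives $l\geq1$.

Let $a_0=o(\alpha_0)$, $\mu_i=[a_i,b_i]$, and $b_{l+1}=c(\alpha_s)$. Define $y$ by replacing the $\alpha$'s and the $\mu$'s with the arcs $[a_i,b_{i+1}]$, $0\leq i\leq l$, and with $2s$ fixed points. Let $J$ be the set of the indices involved. The function $\delta_{w,y}$ takes values $0$ and $1$. For $i\leq j$, it equals $1$ exactly when $a_0\leq i$, $j<b_{l+1}$, no $\mu$ is contained in $(i,j]$, and no $\alpha$ contains $[i,j+1]$. A block $[i,j]$ of $w$ with $i\notin J$ and $\delta(i,j)=1$ would cross two of the $\alpha$'s. It would therefore cross $\alpha_0$ and $\alpha_s$, and contain one of the $\mu$'s, which is absurd. So Lemma~\ref{local} applies, and we may assume that $w=w_J$.

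The elements of $\Sigma_y$ now have the form
$$\left(\begin{array}{ccc} N & M & I\\ M^\tr & I & 0\\ I & 0 & 0\end{array}\right),$$
where $M$ has size $(l+1)\times 2s$. For $j=0,\ldots,s$ we have $r_w(l+1+2j,l+1+2j)=2j$. Moreover $r_w(l+1,l+1+2s)=1$. Hence on the slice $N=0$ and $M=uv^\tr$, and the Schur complements give
\begin{equation}\label{quadrics}
v_1^2+v_2^2=v_3^2+v_4^2=\cdots=v_{2s-1}^2+v_{2s}^2=0.
\end{equation}
Thus the slice is contained in the cone over the Segre product $\PP^l\times W$, where $W\subseteq\PP^{2s-1}$ is defined by (\ref{quadrics}). The cone has $2^s$ components of dimension $l+s$, which $T_y$ permutes transitively. The slice has dimension $l+s$ by (\ref{codim}), so it is the germ of the whole cone.

If $s=1$, the cone consists of two linear spaces of dimension $l+1$ which meet in a point. It is not normal, and for $l\geq1$ it is not Cohen-Macaulay. If $s\geq2$, then $W$ is a complete intersection of dimension $s-1$ with trivial canonical sheaf. Hence $H^{s-1}(\PP^l\times W,\OO)\neq0$, and for $l\geq1$ the cone is not Cohen-Macaulay.
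\end{proof}

The $B$-stable divisors of $X_w^\circ$ are known from the following theorem.

\begin{thm}[Incitti \cite{in04}]\label{incitti}
An involution $y$ covers $w$ among involutions if and only if one of the following holds.
\begin{enumerate}
\item $y=w_{\alpha\beta}$, where $\beta$ covers $\alpha$ in the order on the blocks of $w$.
\item There are separated arcs $\alpha<\beta$, with no rook of $w$ in $(o(\alpha),c(\beta))\times(c(\alpha),o(\beta))$, and $y$ is obtained by replacing them with $[o(\alpha),o(\beta)]$ and $[c(\alpha),c(\beta)]$.
\end{enumerate}
\end{thm}

\begin{defn}
In case (1) we call $X_y$ a {\bf nodal divisor} of $X_w$ if $\alpha,\beta$ are separated, and a {\bf boundary divisor} otherwise. In case (2) we call it an {\bf exchange divisor}. Let $X_w^*$ be the complement in $X_w^\circ$ of the boundary divisors.
\end{defn}

If $\alpha<\beta$ are not separated, then a saturated chain from $\alpha$ to $\beta$ contains a cover which is not separated, and its rectangle lies in $Q(\alpha,\beta)$. So for $z\geq w$
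\begin{equation}\label{star}
A_z\in X_w^*\iff\begin{array}{l}\delta_{w,z}\mbox{ has a zero in }Q(\alpha,\beta)\mbox{ for all}\\ \alpha<\beta\mbox{ which are not separated.}\end{array}
\end{equation}

\begin{prop}\label{codim1}
Let $y$ cover $w$, and let $J$ be the set of endpoints of $\alpha$ and $\beta$. Numbering the elements of $J$ from $1$, the slice $\Sigma_{w,y}$ is as follows.
$$\begin{array}{lll}
\mbox{divisor} & (w_J,y_J) & \mbox{slice}\\ \hline
\mbox{boundary} & (3412,4321) & \mbox{smooth curve with parameter } x_{13}\\
\mbox{boundary} & (132,321) & \mbox{smooth curve with parameter } x_{12}\\
\mbox{boundary} & (12,21) & \mbox{smooth curve with parameter } x_{11}\\
\mbox{boundary} & (213,321) & \mbox{smooth curve with parameter } x_{12}\\
\mbox{nodal} & (2143,4231) & \mbox{plane curve } x_{12}^2+x_{13}^2=0\\
\mbox{exchange} & (2143,3412) & \mbox{smooth curve with parameter } x_{12}
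\end{array}$$
In particular, $X_w^\circ$ is Gorenstein in codimension $\leq1$.
\end{prop}

\begin{proof}
The support of $\delta_{w,y}$ is the union of a rectangle and its transpose. The rectangle is $Q(\alpha,\beta)$ in case (1) of Theorem~\ref{incitti}, and $[o(\alpha),c(\beta))\times[c(\alpha),o(\beta))$ in case (2). It contains no rook of $w$ with row outside $J$. So Lemma~\ref{local} applies. The equations of the six slices in $\Sigma_{y_J}$ are, in order: $x_{11},x_{12},x_{22}$; \ $x_{11}-x_{12}^2$; \ none; \ $x_{11}$; \ $x_{11},x_{12}^2+x_{13}^2$; \ $x_{11},x_{22}$.
\end{proof}

\section{Normality of symmetric matrix Schubert varieties}

In this section we show that valleys are the only obstruction to normality. We use Frobenius splitting, for which we refer to \cite{br05}. Splittings of some orbit closures of symmetric subgroups were constructed in \cite{he12} and \cite{ba22}. No single splitting is compatible with all the $X_w$, since their intersections need not be reduced. We therefore let the splitting depend on the openers and the closers of $w$. The use of leading terms follows Knutson \cite{kn09}. The passage from a splitting along the boundary of a Schubert variety to $F$-regularity is modeled on \cite{la06}.

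Assume that $K$ has characteristic $p>2$. An additive map $\varphi$ is {\bf $p^{-1}$-linear} if $\varphi(f^ph)=f\varphi(h)$. It is a {\bf splitting} if $\varphi(1)=1$, and it is {\bf compatible} with a subvariety if it preserves its ideal. We use the following standard facts.

On a variety $Y$, let $C:F_*\omega_Y\to\omega_Y$ be the Cartier operator. The $p^{-1}$-linear maps $\varphi$ on $K(Y)$ correspond to the rational sections $\theta$ of $\omega_Y^{1-p}$ via
\begin{equation}\label{cartier}
\varphi(h)\eta=C(h\theta\eta^p),\qquad \eta\in\omega_Y.
\end{equation}
If $Y$ is normal or Gorenstein, then $\varphi$ preserves $\OO_Y$ if and only if $\theta$ is regular. If $\OO_Y$ has a splitting, then $Y$ is weakly normal: every finite, birational, bijective morphism from a variety to $Y$ is an isomorphism.

On a polynomial ring with irrelevant ideal $\mm$, the section $g\,dx^{1-p}$ gives the map $\Tr(g\,\cdot)$. Here $\Tr$ sends $\prod x_i^{pa_i+p-1}$ to $\prod x_i^{a_i}$, and all other monomials to zero. This map preserves an ideal $I$ if $gI\subseteq I^{[p]}$. It is surjective if $g$ is homogeneous and $g\notin\mm^{[p]}$, see \cite{fe83}.

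\begin{defn}
Let $\Delta_j$ be the upper left $j$-minor of $(x_{ab})$, and $\Delta_0=1$. For $\sigma\in\{0,1\}^n$ set $\sigma_{n+1}=1$ and
$$g_\sigma=\prod_{j=1}^n\Delta_j^{(1+\sigma_j-\sigma_{j+1})(p-1)/2},\qquad\varphi_\sigma=\Tr(g_\sigma\,\cdot).$$
We say that $\sigma$ is {\bf admissible} for $w$ if it equals $1$ on the openers and $0$ on the closers of $w$.
\end{defn}

The polynomial $g_\sigma$ is semi-invariant of weight
\begin{equation}\label{wtg}
(p-1)\sum_a(n-a+\sigma_a)\eps_a.
\end{equation}
Let $M_i(t)$ be the identity matrix with columns $i,i+1$ replaced by $te_i+e_{i+1}$, $e_i$. For $g\in R$, let $D_ig\in R$ be the coefficient of $t^{p-1}$ in $g(M_i(t)^\tr AM_i(t))$. We write $s_i$ for the transposition of $i$ and $i+1$.

\begin{lemma}\label{swap}
If $\sigma_i\geq\sigma_{i+1}$, then $D_ig_\sigma=\pm g_{\sigma s_i}$. Moreover, $\varphi_\sigma$ is surjective for all $\sigma$.
\end{lemma}

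\begin{proof}
The substitution fixes $\Delta_j$ for $j\neq i$. It sends $\Delta_i$ to $q=\Delta_it^2+2bt+c$, where $\Delta_ic-b^2=\Delta_{i-1}\Delta_{i+1}$ by Sylvester's identity. The coefficient of $t^{p-1}$ in $q^{(p-1)/2}$ is $\Delta_i^{(p-1)/2}$, which settles the case $\sigma_i=\sigma_{i+1}$. If $t_1,t_2$ are the roots of $q$, then the coefficient of $t^{p-1}$ in $q^{p-1}$ is
$$\Delta_i^{p-1}\sum_{j=0}^{p-1}t_1^jt_2^{p-1-j}=\Delta_i^{p-1}(t_1-t_2)^{p-1}=\pm(\Delta_{i-1}\Delta_{i+1})^{(p-1)/2}.$$
This settles the case $\sigma_i>\sigma_{i+1}$.

Since $D_i$ preserves $\mm^{[p]}$, it remains to show that $g_\sigma\notin\mm^{[p]}$ when $\sigma$ is weakly increasing. Then $g_\sigma$ divides $(\Delta_1\cdots\Delta_n)^{(p-1)/2}$. Give $x_{ab}$ the weight $(a-b)^2$. The leading term of $\Delta_j$ is $\pm\prod_{a=1}^jx_{a,j+1-a}$, so no variable has exponent larger than $p-1$ in the leading term of $g_\sigma$.
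\end{proof}

\begin{notat}\label{Z}
Suppose that $w$ has $m$ arcs. Define a permutation $u$ as follows: $u(1)<\cdots<u(m)$ are the openers, $u(m+1)<\cdots<u(n-m)$ are the fixed points, and $u(n+1-a)=w(u(a))$ for $a\leq m$. Let $E\subseteq S$ be the $B$-stable linear space defined by the $x_{ab}$ with $a\leq m$ and $a+b\leq n$.

Choose a reduced word $u=s_{i_1}\cdots s_{i_\ell}$, and let $M(t)=M_{i_1}(t_1)\cdots M_{i_\ell}(t_\ell)$. The flags $U_\bullet$ spanned by the columns of $M(t)$ form the open cell $\Aff^\ell$ of the Schubert variety $\Omega=\overline{BuB}/B$. We set
$$Z=\{(t,A)\in\Aff^\ell\times S\mid M(t)^\tr AM(t)\in E\}\cong\Aff^\ell\times E.$$
\end{notat}

The image of $Z$ in $S$ is dense in $X_w$. Indeed, it is swept out under $B$ by the forms $A$ with $(0,A)\in Z$, and $A_w$ is one of them. For such a form, the span of $e_{u(1)},\ldots,e_{u(a)}$, $a\leq m$, is orthogonal to all the basis vectors except those of the $a$ corresponding closers. Apply this to the openers which are at most $i$. For $i\leq j$ we find that $\dim(V_i\cap V_j^\perp)$ is at least the number of arcs which contain $[i,j+1]$. Hence $A\in X_w$.

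The variety $\Omega$ is normal. The components $\Omega_{ab}$ of $\Omega\setminus\Aff^\ell$ are divisors, indexed by the pairs $a<b$ such that $u(a)>u(b)$ and no $c\in(a,b)$ has $u(a)>u(c)>u(b)$. By Chevalley's formula, the Pl\"ucker coordinate of $U_i$ which does not vanish on the cell has order $1$ along $\Omega_{ab}$ if $a\leq i<b$, and order $0$ otherwise. By Ramanathan's description of the canonical sheaf \cite{ra87}, the form $dt_1\wedge\cdots\wedge dt_\ell$ has a pole of order $b-a+1$ along $\Omega_{ab}$.

\begin{prop}\label{split}
Let $\sigma$ be admissible for $w$. Then $\varphi_\sigma$ extends to a $p^{-1}$-linear map on $\OO_{\Omega\times S}$ which is compatible with $Z$. The corresponding section of $\omega^{1-p}$ vanishes along $\Omega_{ab}\times S$ whenever $\sigma_{u(a)}=\sigma_{u(b)}$. In particular $\varphi_\sigma$ is compatible with $X_w$, and $X_w$ has a splitting.
\end{prop}

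\begin{proof}
Let $\sigma'=\sigma u$ and $G=g_{\sigma'}(M(t)^\tr AM(t))$, and consider $\varphi=\Tr(G\,\cdot)$ on $\Aff^\ell\times S$. If $a<b$ and $u(a)>u(b)$, then $u(a)$ is an opener or $u(b)$ is a closer. So $\sigma'_a\geq\sigma'_b$ for every inversion of $u$.

The function $\Delta_i(M(t)^\tr AM(t))$ is the discriminant of $A$ on $U_i$ divided by the square of a Pl\"ucker coordinate. Hence $G$ has a pole of order at most $(p-1)(b-a+\sigma'_a-\sigma'_b)$ along $\Omega_{ab}\times S$. The section $G\,(dt\,dx)^{1-p}$ therefore vanishes there to order at least
$$(p-1)(1-\sigma'_a+\sigma'_b)\geq0.$$
So $\varphi$ is defined on $\Omega\times S$, and it preserves the ring $R$ of global functions. By Lemma~\ref{swap}, the coefficient of $(t_1\cdots t_\ell)^{p-1}$ in $G$ is $D_{i_1}\cdots D_{i_\ell}g_{\sigma'}=\pm g_\sigma$. Evaluating at $t=0$, we obtain $\varphi=\pm\varphi_\sigma$ on $R$.

The change of variables $(t,A)\mapsto(t,M(t)^\tr AM(t))$ has Jacobian $\pm1$. So for the compatibility with $Z$ it suffices to prove that $g_{\sigma'}I_E\subseteq I_E^{[p]}$. Let $\xi_a=m+1-a=-\xi_{n+1-a}$ for $a\leq m$, let the other $\xi_a$ be zero, and give $x_{ab}$ the degree $\xi_a+\xi_b$. The variables of positive degree are exactly those in $I_E$. Their product $\Pi$ has degree $\sum_{a\leq m}(n+2-2a)\xi_a$. By (\ref{wtg}), every monomial of $g_{\sigma'}$ has degree $(p-1)\deg\Pi$. So it belongs to $I_E^{[p]}$ or it is divisible by $\Pi^{p-1}$, as we wanted.

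Finally, the ideal of $X_w$ is $I_Z\cap R$, so $\varphi_\sigma$ preserves it. If $\varphi_\sigma(h)=1$, then $\varphi_\sigma(h\,\cdot)$ induces a splitting of $X_w$.
\end{proof}

A finitely generated domain $\Lambda$ over $K$ is {\bf strongly $F$-regular} if for every $f\neq0$ there is a $p^{-e}$-linear map $\Lambda\to\Lambda$, $e>0$, which sends $f$ to $1$. Regular domains have this property, and it implies that $\Lambda$ is normal and Cohen-Macaulay \cite{ho89}.

\begin{thm}\label{normal}
Over any algebraically closed field of characteristic different from $2$, the variety $X_w$ is normal if and only if $w$ has no valley. In this case it is strongly $F$-regular in positive characteristic, and it has rational singularities in characteristic zero.
\end{thm}

\begin{proof}
By Proposition~\ref{bad} and Remark~\ref{conv}~(3), we may assume that $w$ has no valley and that the characteristic is $p>2$. Let $\sigma^0$ and $\sigma^1$ be the admissible vectors which equal $0$, respectively $1$, on all the fixed points. As in the previous proof, they give splittings $\psi_0,\psi_1$ of $\Omega\times S$ which are compatible with $Z$.

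For each $\Omega_{ab}$, one of the two sections vanishes along $\Omega_{ab}\times S$. Otherwise $u(a)$ is an opener and $u(b)<u(a)$ is a closer. Every fixed point is then of the form $u(c)$ with $a<c<b$, so no fixed point lies between $u(b)$ and $u(a)$. Hence some closer is immediately followed by an opener, a contradiction.

Along $\Omega_{ab}\times S$, each $\psi_i$ sends poles of order at most $pN$ to poles of order at most $N$. If its section vanishes there, it does the same for poles of order at most $pN+1$. So $\psi=\psi_0\psi_1$ lowers the order of every pole outside $\Aff^\ell\times S$, and it creates none. Thus for each $h\in K[\Aff^\ell\times S]$ we have $\psi^e(hR)\subseteq R$ for $e\gg0$. Let $\Lambda=K[X_w]\subseteq K[Z]$. Restricting to $Z$, we obtain
$$\psi^e(h\Lambda)\subseteq\Lambda\quad\mbox{ for each } h\in K[Z]\mbox{ and } e\gg0.$$
Now let $0\neq f\in\Lambda$. As $K[Z]$ is a polynomial ring, it has a $p^{-d}$-linear map $\chi$ with $\chi(f)=1$. The $\Lambda$-module $\chi(\Lambda)$ is finitely generated, because $\Lambda$ is finite over its subring of $p^d$-th powers. Hence for $e\gg0$ the map $\psi^e\chi$ preserves $\Lambda$, and it sends $f$ to $1$.
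\end{proof}

\section{Cohen-Macaulay symmetric matrix Schubert varieties}

In this section we prove that $X_w$ is Cohen-Macaulay whenever $w$ is untangled. Schubert varieties and multiplicity-free orbit closures are treated by moving a smaller variety in a family over $\PP^1$, see \cite{br05} and \cite{br01}. The Cohen-Macaulay property passes to the larger variety when a first direct image of the canonical sheaf vanishes. For varieties with rational singularities this is the Grauert-Riemenschneider theorem. Our varieties need not be normal, and the vanishing can fail.

We proceed as follows. We take $w$ apart from the right, removing a fixed point, an arc, or a crossing at each step. Only the last operation requires the vanishing. Proposition~\ref{omega} gives it where the fibers miss the boundary divisors, and Lemma~\ref{cart} gives it where they lie in one. Lemma~\ref{comb} shows that any other position forces $w$ to be tangled.

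\begin{notat}
Let $\nu^w\in\ZZ^n$ have entries $\nu^w_a=a+1$ if $a$ is a closer of $w$, and $\nu^w_a=a$ otherwise. Let $\Phi(a)$ be the number of fixed points $f\geq a$ of $w$. For a block $\alpha$, let $\eps_\alpha$ be the sum of the $\eps_a$ over its one or two endpoints. If $y=w$ or $y$ covers $w$, let $\chi_y$ be the weight of $T_y$ on the fiber of $\omega_{X_w}$ at $A_y$. For a cover, $\alpha<\beta$ denote the blocks of Theorem~\ref{incitti}. On $T_y^\circ$ we have $\eps_\beta=-\eps_\alpha\neq0$, and $\eps_\gamma=0$ for the other blocks $\gamma$ of $w$.
\end{notat}

\begin{lemma}\label{weights}
\begin{enumerate}
\item On $T_y^\circ$ we have $\chi_y=\nu^w+\eps_\alpha$ if $y$ covers $w$ and $\alpha$ is a fixed point or crosses $\beta$. In the other cases $\chi_y=\nu^w$ on $T_y^\circ$.
\item Suppose that $y=w$ and $c$ is a fixed point, or that $X_y$ is nodal and $c=c(\alpha)$. Then $\chi_y(\tau_c)=(-1)^{\nu^w_c+\Phi(c)}$.
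\end{enumerate}
\end{lemma}

\begin{proof}
The weight $\chi_y$ is the sum of the contributions of $O_y$ and of the slice. The first is the sum of the weights of the variables outside $D(y)$. For an arc $[a,b]$ of $y$, row $a$ of $D(y)$ has $b-a$ more cells than row $b$, and only row $a$ has a diagonal cell. So $O_y$ contributes $\nu^y$ on $T_y^\circ$. In the six cases of Proposition~\ref{codim1} we find on $T_y^\circ$
$$\begin{array}{l|cccccc}
\nu^y-\nu^w & 0 & 0 & -\eps_\alpha & -\eps_\alpha & 0 & -\eps_\alpha\\
\mbox{slice} & \eps_\alpha & \eps_\alpha & 2\eps_\alpha & \eps_\alpha & 0 & \eps_\alpha
\end{array}$$
and (1) follows.

For (2), suppose that $h$ arcs of $y$ contain $c$, and that $y$ has $q$ fixed points after $c$. Then $n-c\equiv h+q$ modulo $2$. The reflection $\tau_c$ changes the sign of $n-1-h\equiv c+1+q$ variables outside $D(y)$. If $y=w$, then $\Phi(c)=q+1$ and $\nu^w_c=c$. In the nodal case $\Phi(c)=q-1$ and $\nu^w_c=c+1$, and $\tau_c$ acts by $-1$ on the generator $dx_{12}/x_{13}$ of the canonical module of the slice.
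\end{proof}

\begin{lemma}\label{sections}
Let $\mathcal{N}$ be a $B$-equivariant line bundle on a $B$-stable open subset of $X_w^\circ$, and let $\kappa\in\ZZ^n$.
\begin{enumerate}
\item $\mathcal{N}$ has a nonzero semi-invariant rational section $\eta$ of weight $\kappa$ if and only if $T_w$ has weight $\kappa$ on the fiber at $A_w$.
\item Let $y$ cover $w$, with $A_y$ in the open subset. Then $\eta$ is a generator at $A_y$ if and only if $\kappa$ agrees with the weight of the fiber at $A_y$ on $T_y^\circ$ and, in the nodal case, also on $\tau_{c(\alpha)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $A_w$ in $B$ is the product of $T_w$ and a unipotent group, and the orbit map is separable. This gives (1).

By semi-invariance, (2) can be tested on the slice. There we write $\eta=f\eta_0$, where $\eta_0$ is a generator and an eigenvector of $T_y$. Since $T_y^\circ$ acts nontrivially on each branch, $f$ is a Laurent monomial in the parameter of the branch. It is constant on the branches exactly when the weights agree on $T_y^\circ$. The two branches of a node are exchanged by $\tau_{c(\alpha)}$, so the two constants are equal exactly when the weights also agree on $\tau_{c(\alpha)}$.
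\end{proof}

\begin{prop}\label{omega}
If $X_w^\circ$ is Cohen-Macaulay, then its canonical sheaf $\omega$ is invertible on $X_w^*$, and $\omega^2$ is generated there by a semi-invariant section of weight $2\nu^w$.
\end{prop}

\begin{proof}
Let $f$ be a fixed point of $w$. By Lemma~\ref{corner}, the symmetry of $\delta$, and (\ref{star}), we have $\delta_{w,z}(f,f)=0$ whenever $A_z\in X_w^*$. So the forms in $X_w^*$ have constant rank on $V_f$, and
$$\TT_f=\det\big(V_f/(V_f\cap V_f^\perp)\big)$$
is an equivariant line bundle on $X_w^*$. The discriminant is an invariant generator of $\TT_f^{-2}$. Hence $T_y^\circ$ acts trivially on the fiber of $\TT_f$ at $A_y$. For a fixed point $c$ of $y$, the reflection $\tau_c$ acts on this fiber by $-1$ if and only if $c\leq f$.

Let $\mathcal{N}=\omega\otimes\bigotimes_f\TT_f$. By Lemmas~\ref{weights} and~\ref{sections}, it has a semi-invariant rational section of weight $\nu^w$ which is a generator on $O_w$, and at the general points of the nodal and of the exchange divisors. So it is a generator on $X_w^*$ outside a set of codimension two. Since $\mathcal{N}$ and $\OO$ satisfy Serre's condition $S_2$, it is a generator on all of $X_w^*$.
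\end{proof}

\begin{lemma}\label{cart}
Assume that $K$ has characteristic $p>2$ and that $X_w^\circ$ is Cohen-Macaulay. If $I$ is the ideal of a boundary divisor, then $\omega=C(F_*(I\omega))$ on $X_w^\circ$.
\end{lemma}

\begin{proof}
Let the divisor be $X_y$, $y=w_{\alpha\beta}$. Choose $\sigma$ admissible for $w$, with value $1$ at $o(\alpha)$ and $0$ at $c(\beta)$. It is admissible for $y$ as well. By Proposition~\ref{split}, $X_w$ has a splitting compatible with $X_y$. The corresponding section $\theta$ is regular in codimension $\leq1$, where $X_w^\circ$ is Gorenstein. It vanishes along $X_y$, since $X_w$ is smooth at the general point of $X_y$ and the splitting is compatible with $X_y$. Hence for every section $\eta$ of $\omega$, the function $\theta\eta^{p-1}$ is regular and belongs to $I$. By (\ref{cartier}) we have $\eta=C(\theta\eta^{p-1}\cdot\eta)$.
\end{proof}

Suppose that $k,k+1,\ldots,n$ are closers of an involution $v$. The rank condition at $(k-1,k-1)$ shows that they are also closers of every $z\geq v$.

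\begin{lemma}\label{comb}
Let $k,k+1,\ldots,n$ be closers of $v$, with $v(k)>v(k+1)$. Let $z\geq v$ satisfy $z(k)<z(k+1)$, and set $w=s_kvs_k$, $z'=s_kzs_k$. If $A_z\in X_v^*$ and $A_{z'}\notin X_v^*$, then $w$ is tangled.
\end{lemma}

\begin{proof}
Let $\gamma=[a,k]$ and $\gamma'=[a',k+1]$ be the arcs of $v$ which end at $k$ and $k+1$, so that $a'<a$. Let $b=z(k)$, $b'=z(k+1)$, and $\delta=\delta_{v,z}$. Writing $[\![\,\cdot\,]\!]$ for the truth value, we have
\begin{equation}\label{column}
\delta(i,k+1)-\delta(i,k)=[\![a'\leq i]\!]-[\![b'\leq i]\!].
\end{equation}
Every rook of $v$ to the lower right of $(a',k+1)$ comes from an arc which crosses $\gamma'$. So $\delta(a',k+1)=0$, by Lemma~\ref{corner} and (\ref{star}). Now (\ref{column}) gives $b'\leq a'$.

By assumption there is a cover $\alpha<\beta$ of blocks of $v$, not separated, such that $\delta_{v,z'}>0$ on $Q(\alpha,\beta)$, while $\delta$ has a zero there. In the rows before $k$, the two functions differ only on $[b,b')\times\{k\}$. So the zero is a cell $(i_0,k)$ with $i_0<b'\leq a'$. By (\ref{column}) also $\delta(i_0,k+1)=0$, hence $(i_0,k+1)\notin Q(\alpha,\beta)$. This means that $\beta=\gamma'$. In particular $o(\alpha)\leq i_0<a'$, $c(\alpha)<k$, and
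\begin{equation}\label{positive}
\delta>0\ \mbox{ on }\ [o(\alpha),a')\times[c(\alpha),k).
\end{equation}

Let $\mathcal{B}$ be the set of the blocks $\mu>\alpha$ of $v$ with $c(\mu)\leq k$. Let $\mu_1<\cdots<\mu_l=\gamma$ be its maximal elements for inclusion, and let $\mu_0=\alpha$. We claim that $\delta>0$ on each $Q(\mu_h,\mu_{h+1})$. Let $(i,j)$ be a cell of this rectangle. If $i<a'$, we use (\ref{positive}). Otherwise, consider the box $(i_0,i]\times(j,k]$. A rook of $v$ in it would come from a block $\mu\in\mathcal{B}$ with $o(\mu)<o(\mu_{h+1})$ and $c(\mu)>c(\mu_h)$. None of $\mu_1,\ldots,\mu_l$ could contain $\mu$. So the box has no rook of $v$, and (\ref{box}) gives
$$\delta(i,j)\geq\delta(i_0,j)+\delta(i,k)-\delta(i_0,k)>0.$$
This proves the claim.

By (\ref{star}), $\mu_0,\ldots,\mu_l$ are pairwise separated arcs. In particular $\alpha$ is an arc, so it crosses $\gamma'$, and $a'<c(\alpha)$. Call an index in $(c(\alpha),a)$ free if it lies in none of the $\mu_h$. The block of a free index does not belong to $\mathcal{B}$. Hence a free index is either a closer whose opener is smaller than $a'$, or an opener whose closer is larger than $k+1$.

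Let $q$ be the smallest free opener, or $q=a$ if there is none. Let $q'$ be the largest free closer before $q$, or $q'=c(\alpha)$ if there is none. The interval $(q',q)$ is a disjoint union of some of the $\mu_h$, possibly of none. So the arc of $w$ which ends at $q'$ and the arc of $w$ which starts at $q$ lie on the same string. The arc $[a',k]$ of $w$ crosses both.
\end{proof}

\begin{thm}\label{CM}
Over any algebraically closed field of characteristic different from $2$, the variety $X_w$ is Cohen-Macaulay if and only if $w$ is untangled.
\end{thm}

\begin{proof}
By Proposition~\ref{bad} and Remarks~\ref{conv}, it suffices to show that $X_w^\circ$ is Cohen-Macaulay when $w$ is untangled and the characteristic is $p>2$. We use induction on the sum of $n$, the number of arcs, and the number of crossing pairs. The case $n\leq1$ is clear. Let $t$ be the largest index which is not a closer.

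\smallskip
\noindent\emph{Case 1: $t$ is a fixed point.} Let $v$ be obtained by deleting $t$. No opener follows $t$, so $v$ is untangled and $X_v^\circ$ is Cohen-Macaulay. On $X_w^\circ$, the space $U=V_t^\perp$ has dimension $n-t$, and it lies in $V_{t-1}$ by the rank condition at $(t-1,t)$. The form is nondegenerate on $V_t/U$. Choose a basis of $V_{t-1}/U$, complete it by $e_t$, and let $d$ be the discriminant of $V_{t-1}/U$ divided by that of $V_t/U$. This is a regular function on $X_w^\circ$, semi-invariant of weight $-2\eps_t$.

Consider the variety of pairs $(A,e)$ such that
$$A\in X_w^\circ,\qquad e\in e_t+V_{t-1},\qquad A(e,V_{t-1})=0,\qquad A(e,e)\neq0.$$
It is an affine bundle, with fiber $U$, over the locus $d\neq0$. Splitting off $e$ orthogonally, and recording $e$ and the linear form $A(e,\cdot)$, we identify it with the product of $X_v^\circ$ and a smooth variety. So $X_w^\circ$ is Cohen-Macaulay where $d\neq0$.

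Take admissible vectors $\sigma,\sigma'$ which differ only at $t$, with $\sigma_t=0$. On $X_w$, the quotient of the sections of $\varphi_\sigma$ and $\varphi_{\sigma'}$ is semi-invariant of weight $-(p-1)\eps_t$, by (\ref{wtg}). Since $B$ has a dense orbit, it is a scalar multiple of $d^{(p-1)/2}$. As $\varphi_\sigma$ is surjective, some $p^{-1}$-linear map on $X_w^\circ$ sends $d$ to $1$. Hence $\xi\mapsto dF(\xi)$ is injective on the local cohomology of every local ring of $X_w^\circ$. At a generic point of the non Cohen-Macaulay locus, $d$ would lie in the maximal ideal, and some local cohomology module would be nonzero of finite length. The map $dF$ is nilpotent on such a module, a contradiction.

\smallskip
\noindent\emph{Case 2: $w(t)=t+1$.} Let $v$ be obtained by replacing this arc with two fixed points. Then $v$ is untangled, so $X_v^\circ$ is Cohen-Macaulay. The function $\delta_{v,w}$ is supported on $(t,t)$. On $X_v^\circ$ we have $U=V_{t+1}^\perp\subseteq V_{t-1}$, and $X_w^\circ$ is the zero set of the discriminant of $V_t/U$. The variety $X_v$ is smooth at $A_w$, and the discriminant is a parameter on the slice, by Proposition~\ref{codim1}. So its zero scheme is Cohen-Macaulay and generically reduced, and it coincides with $X_w^\circ$.

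\smallskip
\noindent\emph{Case 3: $w(t)>t+1$.} Let $k=w(t)-1$. Then $k,\ldots,n$ are closers, and $a'=w(k)<w(k+1)$. The involution $v=s_kws_k$ is obtained by undoing one crossing. It is untangled, so $Y=X_v^\circ$ is Cohen-Macaulay. Let $P$ be the parabolic subgroup generated by $B$ and $s_k$. The subspaces $V_{k-1}\subset V'\subset V_{k+1}$ of dimension $k$ form a line $\PP^1$. Let $\widetilde Y\subseteq\PP^1\times S$ consist of the pairs $(V',A)$ such that $A$ is invertible and satisfies the rank conditions of $v$, for the flag in which $V'$ replaces $V_k$. This is a locally trivial bundle over $\PP^1$ with fiber $Y$.

Let $z$ be any involution with closers $k,k+1$ and $z(k)<z(k+1)$, and let $z'=s_kzs_k>z$. The form $A_z$ has the ranks of $z'$ for $V'=V_{k-1}+\langle e_{k+1}\rangle$, and the ranks of $z$ for all other $V'$. It follows that the second projection is a proper $P$-equivariant surjection
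$$\pi:\widetilde Y\longrightarrow X_w^\circ,$$
and that each fiber is a point or all of $\PP^1$. It is birational, since over $O_w$ we recover $V'$ as the orthogonal of $V_{a'}\cap V_{k-1}^\perp$ in $V_{k+1}$. As $X_w^\circ$ is weakly normal, the Stein factorization gives $\pi_*\OO_{\widetilde Y}=\OO$. Moreover $R^1\pi_*\OO_{\widetilde Y}=0$, because $\widetilde Y$ is closed in $\PP^1\times X_w^\circ$. By Grothendieck duality, $R\pi_*\omega_{\widetilde Y}$ is a dualizing complex of $X_w^\circ$. So we have to prove that
$$\mathcal{M}=R^1\pi_*\omega_{\widetilde Y}=0.$$

Suppose not, and let $X_z^\circ$ be a component of the support of $\mathcal{M}$. It is $P$-stable, so $z(k)<z(k+1)$. The fiber of $\pi$ over $A_z$ is $\PP^1$, so $z\geq v$. Notice that $R^1\pi_*$ is right exact.

We first show that $A_z\in X_v^*$. Localize at the generic point of $X_z$, with maximal ideal $\mm$, so that $\mathcal{M}$ has finite length. Suppose that a boundary divisor of $Y$ contains $X_z^\circ$. The divisor which it sweeps out in $\widetilde Y$ contains $\PP^1\times X_z^\circ$, so its ideal lies in $\mm\OO_{\widetilde Y}$. Locally $\widetilde Y$ is $\Aff^1\times Y$, and the Cartier operator of $\Aff^1$ is surjective. By Lemma~\ref{cart}, the map $C:F_*(\mm\,\omega_{\widetilde Y})\to\omega_{\widetilde Y}$ is surjective. Hence $\mathcal{M}=C(\mm\mathcal{M})$. In particular $C$ is surjective on $\mathcal{M}$, and for $e\gg0$
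$$\mm\mathcal{M}=\mm\, C^e(\mathcal{M})=C^e(\mm^{[p^e]}\mathcal{M})=0.$$
Thus $\mathcal{M}=0$ at this point, a contradiction.

Next we show that $A_{z'}\notin X_v^*$. Otherwise the whole fiber $\pi^{-1}(A_z)=\PP^1$ lies in the subbundle of $\widetilde Y$ with fiber $X_v^*$. By Proposition~\ref{omega}, the sheaf $\omega_{\widetilde Y/\PP^1}$ is invertible there, and its square is isomorphic to
$$(V'/V_{k-1})^{2\nu^v_k}\otimes(V_{k+1}/V')^{2\nu^v_{k+1}}=\OO_{\PP^1}(2\nu^v_{k+1}-2\nu^v_k)=\OO_{\PP^1}(2).$$
So $\omega_{\widetilde Y}$ has degree $1-2=-1$ on the fiber. The fiber of $\mathcal{M}$ at $A_z$ is then $H^1(\PP^1,\OO(-1))=0$, a contradiction.

By Lemma~\ref{comb}, $w$ is tangled. This contradicts the assumption, so $\mathcal{M}=0$.
\end{proof}

The same weights decide the Gorenstein property. Appending a fixed point to $w$ multiplies $X_w$ by an affine space, so we may assume that $w(n)=n$.

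\begin{thm}\label{gor}
Let $w(n)=n$. Then $X_w$ is Gorenstein if and only if $w$ is untangled and there is an integer valued function $\lambda$ on its blocks with the following properties.
\begin{enumerate}
\item Let $\beta$ cover $\alpha$. Then $\lambda(\alpha)=\lambda(\beta)+1$ if $\alpha$ is a fixed point or crosses $\beta$, and $\lambda(\alpha)=\lambda(\beta)$ otherwise.
\item $\lambda(\alpha)\equiv\Phi(c(\alpha))$ modulo $2$ if $\alpha$ is a fixed point, or if $\alpha$ is an arc covered by an arc separated from it.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{CM} we may assume that $w$ is untangled and $X_w$ is Cohen-Macaulay. Appending further fixed points changes $\lambda$ and $\Phi$ by the same constant, so we may replace $w$ by the involution $\widehat w$ of Remark~\ref{conv}~(2). The canonical module of a Gorenstein cone has a generator which is unique up to a scalar, hence semi-invariant. So $X_w$ is Gorenstein if and only if some semi-invariant rational form generates $\omega$ on $X_w^\circ$ in codimension $\leq1$.

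Write its weight as $\nu^w+\lambda$, and apply Lemmas~\ref{weights} and~\ref{sections}. A form of this weight exists if and only if $\lambda=\sum_\alpha\lambda(\alpha)\eps_\alpha$ and (2) holds for the fixed points. For a cover $y$ of $w$, we have $\lambda=(\lambda(\alpha)-\lambda(\beta))\eps_\alpha$ on $T_y^\circ$. So the form is a generator along the boundary and the nodal divisors if and only if (1) and the rest of (2) hold.

An exchange divisor imposes $\lambda(\alpha)=\lambda(\beta)$. This follows from (1), because $\beta$ covers $\alpha$. Indeed, every index between $c(\alpha)$ and $o(\beta)$ is the closer of an arc containing $\alpha$, or the opener of an arc containing $\beta$. A block between $\alpha$ and $\beta$ would therefore cross both of them, and also the two arcs of a valley located in $[c(\alpha),o(\beta)]$. This is impossible, since $w$ is untangled.
\end{proof}

For the symmetric $n\times n$ matrices of rank at most $r$, $0<r<n$, the theorem gives Goto's condition that $n-r$ be odd \cite{go79}.

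Finally, fix a nondegenerate symmetric form on $K^n$. The orbit closures of its orthogonal group on the variety of complete flags are
$$Y_w=\{U_\bullet\mid\dim(U_i\cap U_j^\perp)\geq i-r_w(i,j)\mbox{ for all }i,j\}.$$
The variety of the bases whose flag lies in $Y_w$ maps smoothly onto $Y_w$ and, by the Gram matrix, onto $X_w^\circ$. Proposition~\ref{bad} and Theorems~\ref{normal} and~\ref{CM} therefore give the following.

\begin{cor}\label{flags}
The orbit closure $Y_w$ is normal if and only if $w$ has no valley, and it is Cohen-Macaulay if and only if $w$ is untangled. In characteristic zero, every normal $Y_w$ has rational singularities.
\end{cor}

\end{document}
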